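\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{Markus}{Markus' Problem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\begin{document}

\title[Markus' problem on inseparable leaves]{Prolongation at Infinity:\\
Markus' Problem for polynomial\\ foliations of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial vector field without zeros defines a foliation of the plane.
The problem of finding the largest number of inseparable leaves that such a foliation can have in degree $n$ goes back to L.~Markus.
The upper bound $2n$ dates from 1976, while the best examples known to us have $2n-1$.
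We prove that the answer is $2n$ for $n=4$ and for every $n\geq6$, using a criterion which turns saddles and tangencies at infinity into Reeb components.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The orbits of a nowhere zero vector field on $\R^2$ are properly embedded lines which foliate the plane.
Such a foliation need not resemble a family of parallel lines, because its space of leaves need not be Hausdorff.
The leaves responsible for this are the basic data in the topological classification of plane foliations, due to Kaplan \cite{Kaplan} and to Haefliger and Reeb \cite{HR}.
Following Groisman and Nitecki \cite{GN}, we describe them in terms of prolongation.

\begin{definition}\label{dfn:prol}
Two distinct leaves $\Gamma,\Gamma'$ of a plane foliation are \textbf{prolongationally related} if there are sequences $p_j\to p\in\Gamma$ and $p'_j\to p'\in\Gamma'$ such that $p_j$ and $p'_j$ share a leaf for every $j$.
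The region between them is then a \textbf{Reeb component}.
A leaf is \textbf{inseparable} if it is prolongationally related to some other leaf.
\end{definition}

A smooth foliation can have infinitely many inseparable leaves.
Markus \cite{Markus} discovered that a polynomial vector field of degree $n$ has at most $6n$, and his work raised the following question.

\begin{Markus}
Determine $s(n)$, the largest number of inseparable leaves of a polynomial vector field of degree $n$ with no zeros in $\R^2$.
\end{Markus}

The best general upper bound is the following.

\begin{theorem}[Muller \cite{Muller}, Schecter--Singer \cite{SS}]\label{thm:upper}
A polynomial vector field of degree $n$ with no zeros in $\R^2$ has at most $2n$ inseparable leaves.
\end{theorem}

In low degrees this bound is not attained: $s(1)=0$ and $s(2)=s(3)=3$ \cite{GSL,CP}.
Schecter and Singer gave examples with $2n-4$ inseparable leaves for even $n\geq4$, and Jarque and Llibre \cite{JL} extended this lower bound to large odd degrees.
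The strongest result we know of is that of Braun and Fernandes \cite{BF}, whose Hamiltonian examples show that $s(n)\geq2n-1$ for all $n\geq4$.

Here we close the remaining gap in every degree but one.

\begin{ThmA}
If $n=4$ or $n\geq6$, then $s(n)=2n$.
\end{ThmA}

We do not decide whether $s(5)$ is $9$ or $10$.
All of our examples are explicit. The smallest is the quartic system
\begin{align*}
\dot x&=x^2(1-xy)+2(1+xy)(1+2xy),\\
\dot y&=-xy(1-xy)-2y^2(1+xy),
\end{align*}
which has eight inseparable leaves.

Our method of locating such leaves resembles an argument in the work of Groisman and Nitecki on the Mendes conjecture \cite{GN}.
They detect Reeb components by prolongation, and study a monotone family of leaf arcs running between two transversals.
Their arcs are trapped in a compact rectangle, and the limit is an arc of a single leaf.
We use the same kind of family in a rectangle with one boundary point at infinity, so that the limit breaks into two prolongationally related leaves.
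We call such a point a \emph{gate}.
It is either a saddle, through which four ends of leaves escape, or a fold, through which two escape; these ends are its \emph{exits}.
In \S\ref{subsec:gates} we give the precise definitions and prove

\begin{ThmB}
Suppose a plane foliation has $k$ saddle gates and $l$ fold gates, no two of which share an exit.
If no leaf has one of these exits at each of its ends, then the exits lie on $4k+2l$ distinct inseparable leaves.
\end{ThmB}

To produce gates, we pull back a $1$-form whose zeros lie on one or two lines, by a birational map which sends most of those lines to infinity.
Substitutions of this kind, built from $1+xy$, are a familiar source of polynomial submersions; see \cite{Broughton,Pinchuk}.
We arrange in addition that the pulled-back form is divisible by the equations of the curves that the map collapses.
Dividing by them lowers the degree, at the cost of leaving the Hamiltonian class.
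The construction depends on the parity of $n$:
\begin{description}
\item[Case 1] $n\geq4$ is even. We divide by $y$, and the foliation has an elementary first integral (\S\ref{subsec:even}).
\item[Case 2] $n\geq7$ is odd. We divide by $y^2(1+xy)$, and use one fold gate along with the saddles (\S\ref{subsec:odd}).
\end{description}

The hypothesis on exits in Theorem B needs care.
A leaf which bounds two Reeb components is counted only once, and a single such leaf would bring the total down to $2n-1$.
In Case 2 we have no first integral to rule this out, so we trap the relevant leaves behind transversals instead.

\section{Reeb components at infinity}\label{sec:infinity}

This section is devoted to Theorem B.

\subsection{Preliminaries on plane foliations}\label{subsec:prelim}

It is convenient to work with $1$-forms.
To a form $\theta=F\,d\xi+G\,d\eta$ we associate the vector field $(G,-F)$, whose orbits are the integral curves of $\theta=0$.
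The \textbf{degree} of a polynomial form is the larger of the degrees of its two coefficients.
Multiplying a form by a nowhere zero function does not change its integral curves.

Let $\omega$ be a smooth form on $\R^2$ with no zeros, and let $\cG$ be the foliation it defines.
By the Poincar\'e--Bendixson Theorem, each leaf of $\cG$ is a properly embedded line.
It has two \textbf{ends}, each represented by a half-leaf.

\subsection{Gates}\label{subsec:gates}

\begin{definition}\label{dfn:gate}
A \textbf{chart at infinity} for $\cG$ consists of an open set $V$ in the $(\xi,\eta)$-plane, a smooth form $\theta=F\,d\xi+G\,d\eta$ on $V$, and a diffeomorphism $\Phi$ from $V\setminus\{\eta=0\}$ onto an open subset of $\R^2$, such that
\begin{itemize}
\item $\Phi(q)\to\infty$ as $q$ approaches any point of $V\cap\{\eta=0\}$;
\item $\Phi^*\omega$ is the product of $\theta$ and a nowhere zero function.
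\end{itemize}
A point $p\in V\cap\{\eta=0\}$ with $F(p)=0$ and $F_\xi(p)\neq0$ is
\begin{itemize}
\item a \textbf{saddle gate} if $G(p)=0$ and $F_\xi G_\eta-F_\eta G_\xi<0$ at $p$;
\item a \textbf{fold gate} if $G(p)\neq0$.
\end{itemize}
\end{definition}

At a saddle gate, the vector field $(G,-F)$ has a hyperbolic saddle.
Since $F_\xi(p)\neq0$, the axis $\eta=0$ is not an eigendirection.
Hence each side of the axis contains, near $p$, one stable and one unstable separatrix.

At a fold gate $p=(\xi_0,0)$ the vector field does not vanish, and the orbit through $p$ is a graph
\begin{equation}\label{eqn:fold}
\eta=-\frac{F_\xi(p)}{2G(p)}\,(\xi-\xi_0)^2+O(|\xi-\xi_0|^3).
\end{equation}
Near $p$ it meets the axis only at $p$, which cuts it into two halves.

The map $\Phi$ carries the four separatrices, or the two halves, to half-leaves of $\cG$.
The corresponding ends of leaves are the \textbf{exits} of the gate; they are distinct because $\Phi$ is injective.
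Given a collection of gates, a \textbf{connection} is a leaf both of whose ends are exits of gates in the collection.

\begin{lemma}\label{lem:pairs}
The exits of a gate can be grouped in pairs so that the two leaves of each pair are either equal or prolongationally related.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
At a saddle gate, pair the two separatrices on the same side of the axis.
The separatrices cut a small neighborhood of $p$ into four quadrants.
The axis passes through two opposite quadrants, so it misses the quadrant between the members of our pair.
Choose points $q,q'$ near $p$ on these two separatrices, and short transversals $T,T'$ leading from them into the quadrant.
By the Hartman--Grobman Theorem, the orbit through a point of $T$ near $q$ crosses the quadrant and reaches $T'$.
This gives a monotone family of orbit arcs, disjoint from the axis, whose endpoints tend to $q$ and $q'$.

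At a fold gate, suppose for definiteness that the graph \eqref{eqn:fold} lies above the axis.
Choose points $q,q'$ on its two halves, near $p$.
The nearby orbits above it are graphs over the same interval, so they miss the axis.
They again form a monotone family of arcs whose endpoints tend to $q$ and $q'$.

In both cases $\Phi$ maps the arcs into leaves of $\cG$, and their endpoints converge to $\Phi(q)$ and $\Phi(q')$.
\end{proof}

\begin{proof}[Proof of Theorem B]
There are $4k+2l$ distinct exits.
Since there is no connection, they lie on distinct leaves.
By Lemma \ref{lem:pairs}, each of these leaves is prolongationally related to another one.
\end{proof}

\section{Markus' Problem in degrees other than five}\label{sec:Markus}

We now prove Theorem A.
By Theorem \ref{thm:upper}, it suffices to exhibit a nowhere zero polynomial form of degree at most $n$ with at least $2n$ inseparable leaves; its degree is then exactly $n$.

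Both cases use the same pair of polynomials.
Fix an integer $m\geq0$, let $\alpha_i=2i+2$ and $\beta_i=2i+1$ for $1\leq i\leq m$, and set
\[
a(t)=\prod_{i=1}^m\Bigl(1-\frac t{\alpha_i}\Bigr),\qquad
b(t)=\prod_{i=1}^m\Bigl(1-\frac t{\beta_i}\Bigr).
\]
Thus $2<\beta_1<\alpha_1<\beta_2<\dots<\alpha_m$, and $a=b=1$ when $m=0$.

\begin{lemma}\label{lem:ab}
The polynomials $a$ and $b$ have no common root, and $a(0)=b(0)=1$. Moreover:
\begin{enumerate}
\item $a$ and $b$ are positive on $(-\infty,2]$, and $1\leq a/b<2$ on $[0,2]$;
\item $a'(\alpha_i)\,b(\alpha_i)>0$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ab}]
Each quotient $(1-t/\alpha_i)/(1-t/\beta_i)$ increases on $[0,2]$.
At $t=2$ the products telescope, giving $a(2)=1/(m+1)$ and $b(2)=1/(2m+1)$.
This proves (1).
For (2), both $a'(\alpha_i)$ and $b(\alpha_i)$ have sign $(-1)^i$.
\end{proof}

From now on
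\[
t=1+xy,
\]
and $a,b$ stand for $a(t),b(t)$. As polynomials in $(x,y)$, they have degree $2m$.

\subsection{Case 1: $n$ is even}\label{subsec:even}

Write $n=2m+4$, let $c(t)=(t-1)(2-t)$, and consider
\[
\theta=ca\,dt+b\,d(t^2y^2)=(ca+2bty^2)\,dt+2bt^2y\,dy .
\]
Since $t-1=xy$, this form is divisible by $y$ when written in the coordinates $(x,y)$. The quotient is
\begin{equation}\label{eqn:even}
\omega=\frac{\theta}{y}=x(2-t)\,a\,dt+2bt\,(y\,dt+t\,dy).
\end{equation}
The coefficients of $dt=y\,dx+x\,dy$ have degree one, so $\omega$ has degree at most $2m+4$.

\begin{lemma}\label{lem:evenzeros}
The form \eqref{eqn:even} has no zeros.
The curves $y=0$, $t=0$ and $t=\beta_i$ are unions of its leaves.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:evenzeros}]
On the line $y=0$ we have $t=1$ and $dt=x\,dy$, so
\[
\omega=\bigl(a(1)x^2+2b(1)\bigr)\,dy\neq0 .
\]
Off this line, $(t,y)$ are coordinates.
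The coefficient of $dy$ in $\theta$ vanishes only where $t=0$ or $t=\beta_i$.
At such points $\theta=ca\,dt\neq0$.
\end{proof}

Away from $t=1$, the coordinates $(t,y)$ give a chart at infinity along $y=0$, because $x=(t-1)/y$.
Write $\theta=F\,dt+G\,dy$.
At the points of $y=0$ where $t=2$ or $t=\alpha_i$, we have
\[
F=G=F_y=0,\qquad F_t=(ca)',\qquad G_y=2bt^2 .
\]
Now $c'(2)<0$ and $c(\alpha_i)<0$, so Lemma \ref{lem:ab} gives $(ca)'b<0$ at each of these points.
They are therefore $m+1$ saddle gates.

\begin{lemma}\label{lem:evenconn}
There is no connection among these gates.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:evenconn}]
The numbers $\beta_i$ cut $(0,\infty)$ into $m+1$ open intervals, each containing exactly one of $2,\alpha_1,\dots,\alpha_m$.
By Lemma \ref{lem:evenzeros}, along a leaf with an exit we have $y\neq0$, and $t$ stays in one of these intervals.
So both ends of a connection would tend to the same gate.
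But $G\neq0$ along such a leaf, which makes $t$ strictly monotone on it.
\end{proof}

Theorem B now provides $4m+4$ inseparable leaves. We find four more near $t=0$.
On the region $t<\beta_1$, $y\neq0$ (with no restriction on $t$ if $m=0$), we have $\theta=b\,dH$, where
\[
H=t^2y^2+p(t),\qquad p(t)=\int_0^t\frac{ca}{b}.
\]
The function $p$ is strictly decreasing on $[0,1]$, and $p'(0)=-2$.
Let $\Gamma_\pm$ be the leaf $\{t=0,\ \pm y>0\}$.
Let $\Gamma'_\pm$ be the leaf containing the graph
\[
y=\pm\sqrt{-p(t)}\,/\,t,\qquad 0<t\leq1,
\]
on which $H=0$.

\begin{lemma}\label{lem:extra}
The four leaves $\Gamma_\pm,\Gamma'_\pm$ are distinct, inseparable, and different from the $4m+4$ leaves found above.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:extra}]
They are distinguished from each other by the signs of $t$ and $y$.
Among the earlier leaves, only those of the gate $t=2$ lie in the region where $H$ was defined, and on these $H=p(2)$.
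We have $c\leq0$ on $[0,1]$ and $c\geq0$ on $[1,2]$, with integrals $-5/6$ and $1/6$.
Hence Lemma \ref{lem:ab}(1) gives
\[
p(2)\leq-\tfrac56+\tfrac26<0 .
\]
As $H=0$ on the four new leaves, they differ from the earlier ones.

For small $\varepsilon>0$, consider the graph of
\[
y_\varepsilon(t)=\sqrt{p(\varepsilon)-p(t)}\,/\,t,\qquad \varepsilon<t\leq1 .
\]
It is an arc of a leaf, since $H=p(\varepsilon)$ on it.
We have $y_\varepsilon(t)\to0$ as $t\downarrow\varepsilon$, whereas $y_\varepsilon(2\varepsilon)^2\sim1/(2\varepsilon)$ as $\varepsilon\to0$.
So the arc contains a point with $y=1$ and $\varepsilon<t<2\varepsilon$.
As $\varepsilon\to0$, this point converges to a point of $\Gamma_+$, while the endpoint at $t=1$ converges to a point of $\Gamma'_+$.
Thus $\Gamma_+$ and $\Gamma'_+$ are prolongationally related.
The graphs of $-y_\varepsilon$ do the same for $\Gamma_-$ and $\Gamma'_-$.
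\end{proof}

We have obtained

\begin{prop}\label{prop:even}
For $n=2m+4$, the form \eqref{eqn:even} has degree at most $n$, no zeros, and at least $4m+8=2n$ inseparable leaves.
\end{prop}

\subsection{Case 2: $n$ is odd}\label{subsec:odd}

Write $n=2m+7$, and set
\[
\sigma=xy=t-1,\qquad \tau=ty,\qquad L=1-\sigma+4\tau .
\]
The map $(x,y)\mapsto(\sigma,\tau)$ is a diffeomorphism from $\{ty\neq0\}$ onto $\{t\tau\neq0\}$, with inverse
\begin{equation}\label{eqn:inverse}
x=\sigma t/\tau,\qquad y=\tau/t .
\end{equation}
It collapses the $x$-axis to the origin $O$ of the $(\sigma,\tau)$-plane.
On that plane, consider
\[
\theta=ta\,\bigl[\sigma^3(1-\sigma)\,d\sigma+L\,(\sigma\,d\tau-\tau\,d\sigma)\bigr]+b\tau(\tau^2+\sigma^3)\,d\tau .
\]
Thus $\theta=F\,d\sigma+G\,d\tau$, where
\begin{gather*}
F=taf,\qquad f=\sigma^3(1-\sigma)-\tau L,\\
G=ta\sigma L+b\tau(\tau^2+\sigma^3).
\end{gather*}
In the coordinates $(x,y)$ we have $\sigma\,d\tau-\tau\,d\sigma=y^2(x^2dy-dx)$.
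So $\theta$ is divisible by $ty^2$, with quotient
\begin{equation}\label{eqn:odd}
\omega=a\,x^2\sigma(1-\sigma)\,d\sigma+aL\,(x^2dy-dx)+by\,(t^2+x^3y)\,d\tau .
\end{equation}
The three terms have degrees $2m+7$, $2m+5$ and $2m+7$.

\subsubsection{Absence of zeros}

\begin{lemma}\label{lem:f}
Outside the rectangle $R=\{-\frac12<\sigma<1,\ |\tau|<1\}$ we have $f<0$, except at the point $(1,0)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:f}]
As a quadratic in $\tau$,
\[
f=-4\tau^2-(1-\sigma)\tau+\sigma^3(1-\sigma)
\]
has discriminant $(1-\sigma)(1-\sigma+16\sigma^3)$.
This is negative for $\sigma>1$ and for $\sigma\leq-\frac12$.
For $\sigma=1$ we have $f=-4\tau^2$.
Finally, if $-\frac12<\sigma<1$ and $|\tau|\geq1$, then $f\leq-4\tau^2+\frac32|\tau|+1<0$.
\end{proof}

\begin{lemma}\label{lem:oddzeros}
The form \eqref{eqn:odd} has no zeros.
The hyperbola $t=0$ is a union of leaves, and the $x$-axis is transverse to the foliation.
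\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:oddzeros}]
On the $x$-axis, $\omega=a(1)(x^2dy-dx)$.

On the hyperbola we have $\sigma=-1$, $L=2$, $d\tau=y\,d\sigma$ and $x^2dy-dx=x\,d\sigma$. Hence
\[
\omega=(-2x^2+2x-1)\,d\sigma\neq0 .
\]

It remains to show that $F$ and $G$ have no common zero with $t\tau\neq0$.
At such a zero, either $a=0$ or $f=0$.
If $a=0$, then $\sigma>0$ and $b\neq0$, so $G=b\tau(\tau^2+\sigma^3)\neq0$.
If $f=0$, the point lies in $R$ by Lemma \ref{lem:f}. We then use the identity
\[
\sigma F+\tau G=a\sigma^4(1-\sigma^2)+b\tau^2(\tau^2+\sigma^3).
\]
For $0\leq\sigma<1$ and $\tau\neq0$, the right side is positive.
For $-\frac12<\sigma<0$ we have $\tau^2(\tau^2+\sigma^3)\geq-\sigma^6/4$ and $0<b\leq a$.
The right side is then at least $a\sigma^4(1-\frac54\sigma^2)$, which is again positive.
\end{proof}

\subsubsection{The gates}

By \eqref{eqn:inverse}, the coordinates $(\sigma,\tau)$ give a chart at infinity along $\tau=0$, away from $\sigma=0$ and $\sigma=-1$.
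They also give one along $\sigma=-1$, away from $\tau=0$; there we take $(\xi,\eta)=(\tau,t)$.

At each of the following $m+3$ points, $F=G=F_\tau=0$:
\[
\begin{array}{c|c|c}
(\sigma,\tau) & F_\sigma & G_\tau\\ \hline
(1,0) & -2a(2) & 8a(2)+b(2)\\
(\alpha_i-1,\,0) & \alpha_i\,a'(\alpha_i)\,f & b(\alpha_i)\,\sigma^3\\
(-1,\pm1) & f & 2
\end{array}
\]
By Lemmas \ref{lem:ab} and \ref{lem:f}, $F_\sigma G_\tau<0$ in every row.
So all of these points are saddle gates.

There is one more gate, lying over $O$.
Put $\tau=\sigma w$, so that $x=t/w$ and $y=\sigma w/t$.
Near $(0,0)$, the coordinates $(\sigma,w)$ give a chart at infinity along $w=0$.
Indeed $\omega=(t/w^2)\,\theta_1$, where
\[
\theta_1=\frac{\the\theta}{\sigma^2}
=ta\,\bigl[\sigma(1-\sigma)\,d\sigma+L\,dw\bigr]+b\sigma w(w^2+\sigma)(\sigma\,dw+w\,d\sigma).
\]
The coefficient of $dw$ at $(0,0)$ is $a(1)>0$.
The coefficient of $d\sigma$ restricts on $w=0$ to $ta\sigma(1-\sigma)$, which has a simple zero at $\sigma=0$.
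So $(0,0)$ is a fold gate.
By \eqref{eqn:fold}, its two exits tend to $O$ along a curve
\begin{equation}\label{eqn:foldexit}
\tau=-\tfrac12\sigma^3+O(\sigma^4).
\end{equation}

Exits of different gates have different limits in the $(\sigma,\tau)$-plane, so no exit is shared.

\subsubsection{Absence of connections}

Let $X$ be the vector field $\dot\sigma=G$, $\dot\tau=-F$.
Its linear part at $O$ is $a(1)$ times the identity, so $O$ is a source.

Take a leaf other than the two branches of the hyperbola $t=0$, and cut it wherever it crosses the $x$-axis.
Each resulting \textbf{piece} is a trajectory of $X$ in one of the four quadrants that make up $\{t\tau\neq0\}$.
A piece can tend to $O$ only in backward time.
Consequently the leaf is either a single piece, or consists of two pieces which both emanate from $O$, one in $\tau>0$ and one in $\tau<0$.

Call an exit \textbf{incoming} if its piece approaches the gate in forward time, and \textbf{outgoing} if it does so in backward time.
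The two exits of the fold gate are outgoing.

\begin{lemma}\label{lem:escape}
In the half-plane $t>0$, take an exit of a saddle gate which is either outgoing with $\tau>0$ or incoming with $\tau<0$.
Then the other end of its piece tends neither to $O$ nor to a saddle gate.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:escape}]
Follow the piece away from the gate, that is, along the vector field $Y=\operatorname{sign}(\tau)X$.
We use two observations.

First, on the line $\sigma=1$ we have $G=\tau\,\bigl(8a(2)+b(2)(\tau^2+1)\bigr)$.
So $Y$ crosses this line only from left to right.

Second, consider the region where $t>0$, $\tau\neq0$, and either $\sigma>1$ or $|\tau|>1$.
Here $f<0$, so $\dot\tau$ vanishes only on the lines $t=\alpha_i$.
On these lines
\[
\tau\ddot\tau=-\tau F_\sigma G=-t\,a'b\,f\,\tau^2(\tau^2+\sigma^3)>0 .
\]
So in this region every critical point of $|\tau|$ along a trajectory is a strict minimum.
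Once $|\tau|$ is increasing, it continues to increase for as long as the trajectory stays in the region.

If the gate is $(\alpha_i-1,0)$, the piece starts in $\sigma>1$.
The same holds for the gate $(1,0)$.
There the linearized equation includes $\dot\tau=2a(2)(\sigma-1)$, so along an eigendirection with eigenvalue $\lambda$ the sign of $\sigma-1$ is that of $\lambda\tau$, which is positive by hypothesis.
By the first observation the piece stays in $\sigma>1$.
By the second, $|\tau|$ increases along the whole piece.
Its other end therefore cannot tend to a point of $\tau=0$ or of $\sigma=-1$.

If the gate is $(-1,\pm1)$, then $F<0$ at nearby points with $t>0$, so $|\tau|$ starts to increase from the value $1$.
By the second observation it keeps increasing.
Since $|\tau|\leq1$ at $O$ and at every saddle gate, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:foldescape}
The piece containing the exit of the fold gate in $\tau>0$ does not end at a saddle gate.
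\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:foldescape}]
Let $\kappa=\tau^2+\sigma^3$.
By \eqref{eqn:foldexit}, the piece starts in the region
\[
\{t>0,\ \tau>0,\ \kappa<0\}.
\]
In this region $-1<\sigma<0$, $L>0$ and $2\tau^2+3\sigma^3<\sigma^3$. Hence
\begin{align*}
\dot\kappa&=ta\,\bigl[L\,(2\tau^2+3\sigma^3)-2\tau\sigma^3(1-\sigma)\bigr]+3b\sigma^2\tau\kappa\\
&<ta\,\sigma^3\bigl[L-2\tau(1-\sigma)\bigr]\\
&=ta\,\sigma^3\bigl[1-\sigma+2\tau(1+\sigma)\bigr]<0 .
\end{align*}
So $\kappa$ is negative and decreasing along the whole piece.
But $\kappa\geq0$ at every saddle gate.
\end{proof}

\begin{lemma}\label{lem:oddconn}
There is no connection among the $m+3$ saddle gates and the fold gate.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:oddconn}]
A connection lies either in $t<0$ or in $t>0$.

If it lies in $t<0$, it is a single piece, and both of its ends tend to the same one of the gates $(-1,\pm1)$.
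But $F=taf>0$ in this half-plane, so $\tau$ is strictly monotone along the piece.
This is a contradiction.

Suppose it lies in $t>0$ and has a piece in $\tau<0$.
The forward end of that piece is an incoming exit, which must belong to a saddle gate.
Its backward end tends to $O$ or to a saddle gate.
This contradicts Lemma \ref{lem:escape}.

The only remaining possibility is a single piece in $t>0$, $\tau>0$, running from an outgoing exit to a saddle gate.
Lemma \ref{lem:escape} excludes this when the outgoing exit belongs to a saddle gate, and Lemma \ref{lem:foldescape} excludes it when that exit belongs to the fold gate.
\end{proof}

Theorem B, with $k=m+3$ and $l=1$, now yields

\begin{prop}\label{prop:odd}
For $n=2m+7$, the form \eqref{eqn:odd} has degree at most $n$, no zeros, and at least $4m+14=2n$ inseparable leaves.
\end{prop}

Propositions \ref{prop:even} and \ref{prop:odd} cover $n=4$ and all $n\geq6$.
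Combined with Theorem \ref{thm:upper}, they complete the proof of Theorem A.

\end{document}
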